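\documentclass[10pt,aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,array,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathcal R}
\newcommand{\statement}[2]{\par\medskip\noindent\textbf{#1.}---\emph{#2}\par\medskip}

\begin{document}

\title{Exact massive multi-throat wormholes in a fixed theory:\texorpdfstring{\\}{ }
Geometry, energy conditions, and radial spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct exact, asymptotically flat wormholes with any number of throats
in a single theory: Einstein--Maxwell gravity with a free phantom scalar and
positive-density dust whose charge equals its mass.  The known analytic
hierarchy of arbitrary multiplicity is ultrastatic, massless, and reflection
symmetric, and its matter action is reconstructed for each metric.  Here the
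action contains no adjustable function or coupling.  We classify the static
spherical wormholes with dust and show that every smooth asymptotically flat
area profile, taken as a function of the affine radial coordinate and shifted
by a constant, is realized with positive mass at both ends.  An algebraic
hierarchy has $N+1$ throats and $N$ anti-throats at arbitrary positions.  The
growing spherical perturbations of the full matter--gravity system are
governed by one self-adjoint equation that is regular at every throat and
anti-throat.  For any profile, and for sufficiently large scalar charge $k$
and then mass $M$, there are exactly two growing modes, whatever the number of
throats.  We determine the leading growth rate as $M\to\infty$, including its
coefficient.  It is of order $k^{3/2}M^{-5/2}$, so that the number of
e-foldings during one light crossing falls as $(k/M)^{1/2}$.  The solutions
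are thus unstable, but their radial growth time can exceed the crossing time
by any factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A spherical traversable wormhole needs at least one sphere of minimal area
\cite{MorrisThorne}, but it may have several, separated by local maxima called
anti-throats.  Choosing an area profile with many minima is a geometrical
problem.  It is harder to find one matter model that supports such profiles,
and the dynamics of the wormhole can be studied only once a model is fixed.

Lobo, Rodrigues, and R\'ois \cite{LRR} recently solved the geometrical problem
in closed form.  By factorizing the derivative of the areal radius they
obtained $N+1$ throats and $N$ anti-throats for every $N$, and they related the
stationary spheres to energy conditions and light rings.  Their wormholes are
ultrastatic, reflection symmetric, and of zero Arnowitt--Deser--Misner (ADM)
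mass.  The supporting action contains three functions that depend on the
metric to be produced, and its kinetic coefficient changes sign between each
throat and the next anti-throat.  They left open whether the hierarchy can be
given mass and redshift, whether such wormholes can belong to one fixed
action, and whether additional throats bring additional unstable modes.

Other work addresses parts of these questions.  Prescribed geometries include
a finite-mass two-throat family \cite{Pradhan} and those generated by a
general embedding method \cite{Cataldo}.  Field sources have been
reconstructed for multi-throat metrics in Refs.~\cite{Crispim,Cunha}.  In
fixed theories, double throats were found numerically by adding chiral or
Yang--Mills fields to a phantom scalar \cite{Charalampidis,Hauser}.  For
single-throat charged phantom wormholes, Gonz\'alez, Guzm\'an, and Sarbach
proved that the subcritical and critical branches have exactly one growing
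mode \cite{GGS}.  Numerical work finds two on the supercritical branch, and
growth rates that tend to zero near the extremal Reissner--Nordstr\"om limit
\cite{Blazquez}.  When the scalar kinetic term changes sign, the perturbation
equation is singular at the transition surfaces \cite{BronnikovIbadov}.  We
know of no earlier exact family of unbounded multiplicity in a fixed theory,
and of no count of growing modes valid for all multiplicities.

We answer the three questions together.  The construction uses the balance
between gravity and electric repulsion in extremally charged dust, which is
due to Majumdar and Papapetrou \cite{Majumdar,Papapetrou} and was extended to
normal and phantom dilatons over flat space in Ref.~\cite{BFSZ}.  We apply it
over the spatial geometry of the Ellis--Bronnikov wormhole
\cite{Ellis,Bronnikov73}.  The freedom needed to place many throats then lies
in the distribution of the dust, which is initial data, and the action never
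changes.  Appendix~\ref{app:comparison} sets the result beside the closest
earlier models.

Section~\ref{sec:universal} classifies the static solutions.
Section~\ref{sec:hierarchy} realizes an arbitrary area profile and gives the
algebraic hierarchy.  In Sec.~\ref{sec:spectrum} we count the growing modes
and find the leading growth rate, using the reduction carried out in
Appendix~\ref{app:linear}.  Section~\ref{sec:N1} treats a double throat with
explicit constants, and Secs.~\ref{sec:scope} and \ref{sec:conclusions}
discuss the scope of the results.  We set $G=c=1$ and use the signature
$(-,+,+,+)$.  A prime denotes $d/dx$, and subscripts $t$ and $y$ on functions
denote derivatives.

\section{Universal identities of the phantom--dust system}
\label{sec:universal}

The theory is
\begin{equation}
 S=\frac1{16\pi}\int d^4x\sqrt{-g}
 \left[R+2(\partial\varphi)^2-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\right]
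 +S_{\rm d},
 \label{eq:action}
\end{equation}
where $\mathcal F=dA$.  The term $S_{\rm d}$ describes dust, each element
$dm$ of which contributes $dm\int(-d\tau+A_\mu dx^\mu)$.  The dust has rest
density $\rho_{\rm d}\ge0$, which is also its charge density, and does not
couple directly to $\varphi$.

\subsection{Classification of the static solutions}
\label{subsec:classification}

Write a static spherical metric as
\begin{equation}
 ds^2=-\frac{dt^2}{U^2}+U^2\left(dx^2+r^2d\Omega^2\right),
 \qquad \R=Ur,
 \label{eq:metric}
\end{equation}
with smooth positive functions $U$ and $r$ of $x\in\mathbb R$.  The areal
radius is $\R$.  The coordinate $x$ is an affine parameter on radial null
rays, and it is the proper distance when $U=1$.  A sphere with $\R'=0$ is a
throat if $\R''>0$ and an anti-throat if $\R''<0$.

We take the dust at rest, $\varphi=\varphi(x)$, and a radial electric field
$Q(x)/\R^2$.  The density and the radial and angular pressures are
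\begin{equation}
 \rho=\rho_{\rm d}+\varepsilon_E-\varepsilon_\varphi,
 \qquad p_r=-p_\perp=-\varepsilon_E-\varepsilon_\varphi,
 \label{eq:stress}
\end{equation}
where $8\pi\varepsilon_E=Q^2/\R^4$ and
$8\pi\varepsilon_\varphi=\varphi'^2/U^2$.  The Einstein equations are
equivalent to
\begin{align}
 (r^2)''&=2+16\pi\R^2(p_r+p_\perp),\label{eq:E1}\\
 8\pi\R^2p_r&=r'^2-1-r^2U'^2/U^2,\label{eq:E2}\\
 4\pi(\rho+p_r)&=-\R''/(U^2\R).\label{eq:E3}
\end{align}
The scalar equation, Gauss's law, and the force balance on the dust read
\begin{equation}
 \begin{gathered}
 (r^2\varphi')'=0,\qquad Q'=4\pi\rho_{\rm d}U^3r^2,\\
 \rho_{\rm d}\,(Q+r^2U')=0.
 \end{gathered}
 \label{eq:matter}
\end{equation}

Since $p_r+p_\perp=0$ and $r>0$, Eq.~\eqref{eq:E1} gives, after a translation
of $x$,
\begin{equation}
 r^2=x^2+k^2,\qquad k>0.
 \label{eq:r}
\end{equation}
Put $x=k\tan y$ with $|y|<\pi/2$, so that $r^2\partial_x=k\partial_y$.
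Equation~\eqref{eq:E2} becomes
\begin{equation}
 (r^2\varphi')^2=k^2+\frac{k^2U_y^2-Q^2}{U^2}.
 \label{eq:first}
\end{equation}
The left side is constant.  If dust is present at one point, force balance
fixes that constant to be $k^2$, and so $Q^2=k^2U_y^2$ everywhere.  The
function $Q+kU_y$ vanishes where $\rho_{\rm d}>0$.  On an interval without
dust, $Q$ and hence $U_y$ are constant.  The derivative of $Q+kU_y$ therefore
vanishes on a dense set, and $Q+kU_y\equiv0$.  Up to a sign and a shift of
$\varphi$,
\begin{equation}
 \varphi=y,\qquad Q=-kU_y,\qquad
 4\pi\rho_{\rm d}=-\frac{k^2U_{yy}}{r^4U^3}.
 \label{eq:solution}
\end{equation}
Differentiating $\R=kU/\cos y$ gives
\begin{equation}
 \R''=\frac{k^2}{r^3}(U_{yy}+U)=\frac{k^2\R}{r^4}(1-\mu),
 \qquad \mu\equiv-\frac{U_{yy}}U .
 \label{eq:Rpp}
\end{equation}
With Eq.~\eqref{eq:solution}, this is exactly the remaining equation
\eqref{eq:E3}.  We have proved the following.

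\statement{Classification theorem}{The static solutions \eqref{eq:metric} of
the theory \eqref{eq:action} with $\rho_{\rm d}\ge0$ and
$\rho_{\rm d}\not\equiv0$ are given by Eqs.~\eqref{eq:r} and
\eqref{eq:solution}, where $k>0$ and $U(y)$ is any smooth, positive, concave
function that is not affine.}

We call $k=r^2\varphi'$ the scalar charge.  An affine $U$ gives the dust-free
critical wormholes of Ref.~\cite{GGS}, and a constant $U$ gives the massless
Ellis--Bronnikov wormhole.

\subsection{Masses and the pointwise energy theorem}
\label{subsec:energy}

From now on $U$ is assumed smooth and positive on the closed interval
$|y|\le\pi/2$.  The spacetime is then regular and horizonless, with two
asymptotically flat ends.  The Misner--Sharp mass is
$\frac12\R(1-\R'^2/U^2)$, where $\R'/U=\sin y+(U_y/U)\cos y$.  Its limits are
the ADM masses
\begin{equation}
 M_\pm=\mp kU_y(\pm\pi/2).
 \label{eq:ADM}
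\end{equation}
By Gauss's law, $M_++M_-$ is the total rest mass of the dust.

Equations~\eqref{eq:stress} and \eqref{eq:E3} imply
\begin{gather}
 \rho+p_r=\rho-p_\perp=-\frac{\R''}{4\pi U^2\R},\\
 \rho-p_r=\rho+p_\perp=\rho+p_r+2p_\perp
 =\rho_{\rm d}+2\varepsilon_E\ge0 .
\end{gather}
Since $2\rho=(\rho+p_r)+(\rho-p_r)$, only one inequality is independent.

\statement{Energy theorem}{At every point, each of the null, weak, strong, and
dominant energy conditions for the total source holds if and only if
$\R''\le0$.}

The ultrastatic anti-throat theorem of Ref.~\cite{LRR} thus has a counterpart
with redshift, valid throughout the region where $\R$ is concave.  Their
cellwise identity also carries over.  A radial null ray of unit Killing energy
measures the null energy $-\R''/(4\pi\R)$.  Its integral between two
stationary spheres, or out to either end, is
$-(4\pi)^{-1}\int(\R'/\R)^2dx$.

\subsection{A sharp bound on the cavities}
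\label{subsec:bound}

The fixed theory limits how far an anti-throat can bulge.  After a reflection
if necessary, let it lie at $y_{\rm A}\ge0$.  Concavity and positivity give
$U(y)\ge U(y_{\rm A})(\pi/2-y)/(\pi/2-y_{\rm A})$ for $y>y_{\rm A}$.  Hence
\begin{equation}
 \frac{\R(y)}{\R_{\rm A}}\ge
 \frac{\pi/2-y}{\cos y}\,\frac{\cos y_{\rm A}}{\pi/2-y_{\rm A}}>\frac2\pi .
\end{equation}
To see that the constant is optimal, take $U=\pi/2+2\delta-z$ with
$z=(y^2+\delta^2)^{1/2}$.  Then $\R_y/\R=\tan y-y/(zU)$.  Fix $y_1<\pi/2$.  As
$\delta\to0$, $zU$ tends uniformly on $[0,y_1]$ to $y(\pi/2-y)$, which is
strictly less than $y\cot y$ there.  So for small $\delta$ the radius
decreases on $(0,y_1]$.  Now $\R(0)\to\pi k/2$, while the limit of $\R(y_1)$
is as close to $k$ as we wish.

\statement{Cavity theorem}{Every anti-throat satisfies
$\R_{\rm A}<(\pi/2)\R_{\rm T}$ for at least one of the two neighboring minima
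$\R_{\rm T}$ of the radius.  The constant $\pi/2$ cannot be lowered.}

\section{An exactly solvable massive hierarchy}
\label{sec:hierarchy}

\subsection{Realization of an arbitrary area profile}
\label{subsec:realization}

Call a smooth function $F(x)$ a \emph{profile} if, near each end, $F/|x|$ is a
smooth function of $1/x$ with limit $1$.  Then
\begin{equation}
 F=|x|+c_\pm+\frac{\kappa_\pm}{2|x|}+O(x^{-2}),
 \qquad x\to\pm\infty,
 \label{eq:profile}
\end{equation}
and the expansion may be differentiated.  For a constant $M$, set
\begin{equation}
 \R=M+F(x),\qquad U=\frac{M+F(x)}{\sqrt{x^2+k^2}}.
 \label{eq:family}
\end{equation}
The function $U$ is smooth on $|y|\le\pi/2$ and equals $1$ at both endpoints.
The first form of Eq.~\eqref{eq:Rpp} gives
\begin{equation}
 -rU_{yy}=M-\left(r^4F''/k^2-F\right).
 \label{eq:concavity}
\end{equation}
At the two ends the bracket equals $(\kappa_\pm/k^2-1)|x|+O(1)$.  It is
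therefore bounded above precisely when $k^2\ge\max\kappa_\pm$.  In that case
define
\begin{equation}
 M_0=\sup_x\left(r^4F''/k^2-F\right).
 \label{eq:M0}
\end{equation}
For $M>M_0$ the function $U$ is strictly concave.  Its endpoint values then
force $U\ge1$, so $\R$ is positive, and both masses \eqref{eq:ADM} are
positive as well.

\statement{Realization theorem}{Let $F$ be any profile, let
$k^2\ge\max\kappa_\pm$, and let $M>M_0$.  Then Eq.~\eqref{eq:family} defines
an exact wormhole solution of the theory \eqref{eq:action}, with
\begin{equation}
 4\pi\rho_{\rm d}=\frac{k^2\R-r^4F''}{r^2\R^3}>0,
 \qquad M_\pm=M+c_\pm>0.
 \label{eq:density}
\end{equation}
Its stationary spheres are exactly the critical points of $F$, with the same
degeneracies.  The lapse tends to $1$ at both ends.}

\subsection{Factorized profiles without reflection symmetry}
\label{subsec:factorized}

We adopt the factorized derivative introduced in Ref.~\cite{LRR} and drop its
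symmetry.  Choose any points $x_1\le\dots\le x_{2N+1}$, place the origin so
that $\sum_ix_i=0$, and choose a length $a>0$.  With $Y=(x^2+a^2)^{1/2}$, set
\begin{equation}
 F_N'(x)=\frac{\prod_{i=1}^{2N+1}(x-x_i)}{Y^{2N+1}} .
 \label{eq:FNprime}
\end{equation}
The numerator has no $x^{2N}$ term.  Its odd and even parts therefore have a
unique expansion
\begin{equation}
 x\sum_{n=0}^Np_nY^{2N-2n}+a^2\sum_{n=0}^{N-1}q_nx^{2n}Y^{2N-2-2n},
\end{equation}
with $p_0=1$ and coefficients polynomial in the roots.  Using $Y'=x/Y$ and
$(x/Y)'=a^2/Y^3$, we obtain the algebraic primitive
\begin{equation}
 F_N=\sum_{n=0}^N\frac{p_nY^{1-2n}}{1-2n}
 +\sum_{n=0}^{N-1}\frac{q_n}{2n+1}\left(\frac xY\right)^{2n+1}.
 \label{eq:FN}
\end{equation}
This is a profile, with
\begin{equation}
 c_\pm=\pm\sum_{n}\frac{q_n}{2n+1},\qquad
 \kappa_\pm=(2N+1)a^2+\sum_ix_i^2 .
 \label{eq:kappa}
\end{equation}
For distinct roots, $F_N''(x_i)$ has the sign $(-1)^{i+1}$.  The solution then
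has $N+1$ throats, at odd $i$, and $N$ anti-throats, at even $i$.  Repeated
roots give degenerate spheres of any order.

For symmetric roots all $q_n$ vanish, and $M+F_N$ is the areal function of
Ref.~\cite{LRR}, with $x$ in place of their proper distance.  Their additive
constant $aC_N$ has become the ADM mass $M$.

\subsection{Prescribed proper distances}
\label{subsec:proper}

One can prescribe the proper separations $L_1,\dots,L_{2N}>0$ of consecutive
stationary spheres in place of their affine positions.  Fix $a$, take
$k^2=(2N+3)a^2$, and restrict the roots to the compact set
$\sum_ix_i^2\le a^2$.  On this set $M_0$ is bounded above and $F_N-r$ is
bounded, both uniformly.

Let the gaps $\delta_i=x_{i+1}-x_i$ range over the box
$0\le\delta_i\le2kL_i/M$, which lies in that set for large $M$.  Uniformly on
the box, the proper separations are
\begin{equation}
 \ell_i=\int_{x_i}^{x_{i+1}}U\,dx=\frac Mk\,\delta_i\,[1+O(M^{-1})].
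\end{equation}
Thus $\ell_i-L_i$ is negative on the face $\delta_i=0$ and positive on the
opposite face.  The Poincar\'e--Miranda theorem \cite{Miranda} states that
continuous functions on a box with this sign pattern have a common zero.  So
any separations are attained exactly, for every sufficiently large $M$.

\subsection{Optical chains in the same theory}
\label{subsec:optical}

Null geodesics of energy $E$ and angular momentum $L$ obey
\begin{equation}
 (dx/d\lambda)^2+L^2/(U^4r^2)=E^2 .
\end{equation}
Because of the redshift, throats need not be light rings.  The light rings can
be prescribed instead.  If $U$ in Eq.~\eqref{eq:family} is positive and
strictly concave, so is $U^{1/2}$.  The latter defines a second solution with
positive dust density and masses $M_\pm/2$, whose null potential is exactly
$L^2/(M+F)^2$.  For $F=F_N$ with distinct roots it has $N+1$ unstable and $N$
stable light rings, at the points $x_i$.  The optical chains of
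Ref.~\cite{LRR} therefore also occur in the theory \eqref{eq:action}.

\section{Radial spectrum of the hierarchy}
\label{sec:spectrum}

In this section $\rho_{\rm d}\not\equiv0$, and $\R$ is not constant on any
interval.  A \emph{growing mode} is a smooth spherical solution of the
linearized equations for the metric, the scalar, the electric field, and the
dust, proportional to $e^{\sigma t}$ with $\operatorname{Re}\sigma>0$.  We
require it and its derivatives to grow at most polynomially in $|x|$, and we
identify modes that differ by a coordinate change.

\subsection{A regular master equation}
\label{subsec:master}

Appendix~\ref{app:linear} shows that one gauge-invariant function $Z$
determines such a mode completely, and that the linearized equations are
equivalent to
\begin{equation}
 Z_{tt}+HZ=0,\qquad
 HZ=-\left(U^{-4}Z'\right)'-\frac{3k^2}{\R^4}Z .
 \label{eq:master}
\end{equation}
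The coefficients are smooth everywhere.  Neither the equation nor the
reconstruction of the fields involves division by $\R'$ or by $\rho_{\rm d}$.

The operator $H$ is self-adjoint on $L^2(\mathbb R,dx)$, with essential
spectrum $[0,\infty)$.  For $\operatorname{Re}\sigma>0$, a solution of
$HZ=-\sigma^2Z$ grows or decays exponentially at each end.  Growing modes
therefore correspond one to one to the negative eigenvalues $-\sigma^2$ of
$H$.  In particular, no growing mode oscillates.  By the min--max principle
\cite{ReedSimon}, their number is the largest dimension of a subspace of
$C_c^\infty(\mathbb R)$ on which
\begin{equation}
 \mathcal E[Z]=\int\left(U^{-4}Z'^2-3k^2\R^{-4}Z^2\right)dx
 \label{eq:form}
\end{equation}
is negative definite.

\subsection{Counting the growing modes}
\label{subsec:count}

We first find two negative directions.  Clearly $\mathcal E[1]<0$.  Let
$P=\R^{-3}$, and define $Z_1$ by
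\begin{equation}
 Z_1'=U^4P=\R/r^4,\qquad \int\R^{-4}Z_1\,dx=0 .
\end{equation}
This function is bounded, and it is $\mathcal E$-orthogonal to $1$.  Put
$I=\int U^{-4}Z_1'^2dx=\int r^{-4}\R^{-2}dx$.  An integration by parts,
Eq.~\eqref{eq:Rpp}, and the fact that $\mu\ge0$ with $\mu\not\equiv0$ give
\begin{equation}
 \int\R^4P'^2dx=9\int\frac{\R'^2}{\R^4}dx=3\int\frac{\R''}{\R^3}dx<3k^2I .
\end{equation}
Since $I=\int PZ_1'dx=-\int P'Z_1dx$, the Cauchy--Schwarz inequality yields
$I^2<3k^2I\int\R^{-4}Z_1^2dx$.  This says that $\mathcal E[Z_1]<0$.  Cutting
off a combination of $1$ and $Z_1$ at $|x|\sim L$ changes $\mathcal E$ by an
amount that vanishes as $L\to\infty$.  So there are at least two growing
modes.

For the upper bound we work on $x>0$.  The other half-line follows by
reflection.  Define
\begin{equation}
 s=\frac xr,\qquad \zeta=\frac{s'}s=\frac{k^2}{xr^2},
\end{equation}
so that $\zeta'=-\zeta^2-3k^2/r^4$.  For a bounded smooth function $b(x)$, put
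$\Gamma=3\R^3b-\R^4\zeta$.  Differentiation gives
\begin{gather}
 \Gamma'-\R^{-4}\Gamma^2-3k^2U^4=\R^2\mathcal D,\\
 \mathcal D\equiv9b(\R'-b)+\R\left[3b'+(6b-4\R')\zeta\right].
 \label{eq:D}
\end{gather}
Suppose that $\mathcal D\ge0$.  Let $P$ be any smooth function with $P(0)=0$
that vanishes at large $x$.  Expand
$\int_0^\infty(\R^2P'+\Gamma P/\R^2)^2dx\ge0$ and integrate the cross term by
parts.  The boundary term vanishes because $\Gamma P^2=O(x)$ at the origin,
and we obtain
\begin{equation}
 \int_0^\infty\R^4P'^2dx\ge3k^2\int_0^\infty U^4P^2dx .
 \label{eq:hardy}
\end{equation}

Now take $Z\in C_c^\infty(\mathbb R)$ with $\int_0^\infty\R^{-4}Z\,dx=0$, and
apply Eq.~\eqref{eq:hardy} to $P=\int_0^x\R^{-4}Z\,dx$.  Writing
$I_+=\int_0^\infty\R^{-4}Z^2dx=\int_0^\infty\R^4P'^2dx$, we find
\begin{equation}
 I_+^2=\left(\int_0^\infty PZ'dx\right)^2
 \le\frac{I_+}{3k^2}\int_0^\infty U^{-4}Z'^2dx .
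\end{equation}
Hence $x>0$ contributes nonnegatively to $\mathcal E[Z]$.  If
$\mathcal D\ge0$ can be arranged on both half-lines, $\mathcal E$ is
nonnegative on a subspace of codimension two, and there are at most two
growing modes.

It remains to choose $b$ for the family \eqref{eq:family}.  Define the mean
outward slopes
\begin{equation}
 \nu_+=2\int_0^1F's\,ds,\qquad \nu_-=2\int_{-1}^0F's\,ds,
 \label{eq:nu}
\end{equation}
which do not depend on $M$.  For $\epsilon>0$, take
\begin{equation}
 b=\frac1{s^2}\int_0^s\left(\tfrac43F'+\epsilon\right)\tilde s\,d\tilde s .
\end{equation}
Then $\mathcal D=9b(F'-b)+3\epsilon\R\zeta$, and $b$ tends to
$\frac23\nu_++\frac12\epsilon$ at infinity.  If $\nu_+<3/2$, we can choose
$\epsilon$ so that this limit lies in $(0,1)$.  Since $F'\to1$, the first term
of $\mathcal D$ is then positive beyond some $x_*$ independent of $M$.  On
$(0,x_*]$ that term is bounded and $\zeta\ge\zeta(x_*)>0$.  So $\mathcal D>0$
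everywhere for large $M$.

Two cases guarantee $\nu_\pm<3/2$.  First, for any fixed $F$, dominated
convergence gives $\nu_\pm\to1$ as $k\to\infty$.  Second, $\nu_\pm\le1$
whenever $|F'|\le1$.  For the hierarchy, the inequality of arithmetic and
geometric means gives
\begin{equation}
 \prod_i(x-x_i)^2\le\left(x^2+\frac{\sum_ix_i^2}{2N+1}\right)^{2N+1},
\end{equation}
so $|F_N'|\le1$ once $(2N+1)a^2\ge\sum_ix_i^2$.  This condition on $a$ does
not restrict the positions of the throats.

\statement{Two-mode theorem}{Every wormhole considered in this section has at
least two growing radial modes.  If $\nu_\pm<3/2$, the wormhole
\eqref{eq:family} has exactly two for all sufficiently large $M$.  This
hypothesis holds for every profile when $k$ is large enough.  It holds for
$F_N$, with any $N$ and any allowed $k$, when $(2N+1)a^2\ge\sum_ix_i^2$.}

When $|F'|\le1$, the constant choice $b=2/3$ also works.  The condition
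$\mathcal D\ge0$ then reads
\begin{equation}
 2\R\zeta\,(1-F')\ge2-3F' .
 \label{eq:simple}
\end{equation}
It is automatic where $F'\ge2/3$, and elsewhere it follows from
$\R\zeta\ge3/2$.  For large $M$ it holds uniformly on the compact set of roots
used in Sec.~\ref{subsec:proper}.  The wormholes with prescribed proper
separations therefore have exactly two growing modes as well.

\subsection{Growth rate at large mass}
\label{subsec:rate}

Let $\sigma_1$ be the largest growth rate.  We fix $F$ and $k$ and let
$M\to\infty$.  Choose units with $k=1$ and write $u=1/r$, so that $s'=u^3$.
Since $U^{-4}(u^3)'=-3s/\R^4$,
\begin{equation}
 Hu^3=-12\,sF'/\R^5 .
 \label{eq:Hu3}
\end{equation}
Using $u^3$ as a trial function, together with $\int u^6dx=3\pi/8$ and
dominated convergence, gives
\begin{equation}
 \liminf M^5\sigma_1^2\ge\Lambda_*\equiv
 \frac{12\int su^3F'dx}{\int u^6dx}=\frac{16}\pi(\nu_++\nu_-).
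 \label{eq:lower}
\end{equation}

For the matching upper bound, fix $\Lambda>\max(\Lambda_*,0)$ and put
$\sigma^2=\Lambda/M^5$.  It suffices to find a continuous, piecewise smooth
function $g$ on $\mathbb R$ with
\begin{equation}
 g'\ge U^4g^2+3\R^{-4}-\sigma^2 .
 \label{eq:riccati}
\end{equation}
Indeed, expanding $\int(U^{-2}\chi'+U^2g\chi)^2dx\ge0$ then gives
$\mathcal E[\chi]\ge-\sigma^2\int\chi^2dx$ for all $\chi\in C_c^\infty$, and
hence $\sigma_1\le\sigma$.

Let $Z=u^3f$ solve $HZ=-\sigma^2Z$, and define $\Psi=M^5u^2\R^{-4}f'$.  By
Eq.~\eqref{eq:Hu3},
\begin{align}
 f'&=(\R/M)^4\,r^2\Psi/M,\label{eq:fprime}\\
 \Psi'&=\left[\Lambda u^6-12su^3F'(M/\R)^5\right]f .\label{eq:Psiprime}
\end{align}
The function $w=\Lambda u^6-12su^3F'$ has a positive integral, which we call
$2\eta$.  Choose the initial data $f(0)=1$ and
$\Psi(0)=\eta-\int_0^\infty w\,dx$.  Then
$\Psi_0(x)=\Psi(0)+\int_0^xw\,dx$ tends to $\pm\eta$ as $x\to\pm\infty$.  The
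two half-lines are again equivalent, and we treat $x\ge0$.

Consider $0\le x\le\theta M$ with $\theta\le1/2$.  For large $M$ we have
$1/2\le\R/M\le2$ there.  Let $\Psi_*$ be the maximum of $|\Psi|$ on this
interval.  Equations~\eqref{eq:fprime} and \eqref{eq:Psiprime} give
\begin{equation}
 |f-1|\le16r^3\Psi_*/M,\qquad |\Psi'|\le Cr^{-3}|f|,
 \label{eq:bootstrap}
\end{equation}
with $C$ independent of $\theta$ and $M$.  Integration yields
$\Psi_*\le C_1+C_1\theta\Psi_*$ for another such constant, so $\Psi_*$ is
bounded when $\theta$ is small.  In Eq.~\eqref{eq:Psiprime}, replacing $f$ by
$1$ then changes $\Psi$ by $O(\theta)$.  Replacing $M/\R$ by $1$ changes it by
$o(1)$, by dominated convergence.  We may therefore fix $\theta$ so that
$|\Psi-\Psi_0|\le\eta/4$ on the whole interval for all large $M$.

It follows that $\Psi\ge\eta/2$ on $[x_0,\theta M]$ for some fixed $x_0$.  By
Eq.~\eqref{eq:fprime}, $f=1+O(M^{-1})$ up to $x_0$, $f$ increases afterwards,
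and $f(\theta M)$ is at least a positive constant times $M^2$.  Thus
\begin{equation}
 0<Z\le u^3+C_2/M,\qquad Z(\theta M)\ge C_3/M,
\end{equation}
with positive constants $C_2$ and $C_3$.  The flux $J=-U^{-4}Z'$ satisfies
$J(0)=O(M^{-5})$ and $J'=(3\R^{-4}-\sigma^2)Z$.  Hence
$J(\theta M)=O(M^{-4})$.  The function $g=J/Z$ satisfies
Eq.~\eqref{eq:riccati} with equality up to $\theta M$, and
$g(\theta M)=O(M^{-3})$.

For $x\ge\theta M$, continue it by
\begin{equation}
 g(x)=g(\theta M)+3\int_{\theta M}^x\R^{-4}dx=O(M^{-3}).
\end{equation}
In this region $U$ is bounded independently of $M$.  So $U^4g^2=O(M^{-6})$,
which is less than $\sigma^2$ for large $M$, and Eq.~\eqref{eq:riccati} holds
everywhere.  Letting $\Lambda$ decrease to $\max(\Lambda_*,0)$ and restoring
$k$ completes the proof.

\statement{Growth-rate theorem}{For fixed $F$ and $k$, the largest growth rate
of the wormhole \eqref{eq:family} satisfies
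\begin{equation}
 \lim_{M\to\infty}\frac{M^5\sigma_1^2}{k^3}
 =\frac{16}\pi\max(\nu_++\nu_-,\,0).
 \label{eq:rate}
\end{equation}}

The throat pattern enters only through the two averages \eqref{eq:nu}.  For
$N=0$ and $k=a$, for example, $F'=s$ and the limit is $64/(3\pi)$.  For any
profile it approaches $32/\pi$ when $k$ is large.

\section{An explicit double-throat member}
\label{sec:N1}

Take $N=1$ with roots $0$ and $\pm a$.  Equation~\eqref{eq:kappa} allows
$k^2=5a^2$, and the solution is
\begin{equation}
 \R=M+\frac{x^2+3a^2}{\sqrt{x^2+a^2}},\qquad
 U=\frac{\R}{\sqrt{x^2+5a^2}} .
\end{equation}
The two throats have radius $M+2\sqrt2\,a$, the anti-throat has radius $M+3a$,
and both ends have mass $M$.  With $\tau=1+x^2/a^2$,
\begin{equation}
 \frac{r^4F''}{k^2}-F=\frac{24\tau^2+32\tau-96}{5\tau^{5/2}}\,a .
\end{equation}
The maximum is at $\tau=2\sqrt6-2$ and gives $M_0\simeq2.77a$.

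Let $M\ge3a$.  We check Eq.~\eqref{eq:simple}, using $|F'|\le1$ and
$\zeta^{-1}=x(1+x^2/5a^2)$.  For $x\ge5a/2$ we have $F'>2/3$.  For
$a\le x\le5a/2$ we have $F'\ge0$, so $\R\zeta\ge1$ suffices.  This holds
because $\zeta^{-1}\le45a/8<(3+2\sqrt2)a\le\R$.  For $0<x\le a$ we have
$\zeta^{-1}\le6a/5$, so $\R\zeta>3/2$.  Every member with $M\ge3a$ therefore
has positive dust density and exactly two growing modes.

\section{Traversability and physical scope}
\label{sec:scope}

For $M\gg k$ the wormhole \eqref{eq:family} resembles two extremal
Reissner--Nordstr\"om exteriors joined by a long tube of nearly constant
radius.  Tubes of this shape are familiar from Ref.~\cite{MMP}, where the
source is different.  Take the mouths to be the spheres $x=\pm M$, of radius
about $2M$.  Light passes between them in the asymptotic time
\begin{equation}
 t_\times=\int_{-M}^MU^2dx=\frac{\pi M^2}k+O\!\left(M\ln\frac Mk\right).
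\end{equation}
When $\nu_++\nu_->0$, Eq.~\eqref{eq:rate} gives
\begin{equation}
 \sigma_1t_\times\simeq4\left[\pi(\nu_++\nu_-)\frac kM\right]^{1/2},
 \label{eq:efolds}
\end{equation}
and in every case $\sigma_1t_\times\to0$.  Slow growth near extremality was
found numerically for single-throat wormholes in Ref.~\cite{Blazquez}.
Equation~\eqref{eq:efolds} holds for every multiplicity.  It also shows that
the growth is slow compared with the crossing time, which itself diverges in
this limit.

The results have several limits.  The scalar is a ghost, and the
charge-to-mass ratio of the dust is exactly one.  The ultrastatic metrics of
Ref.~\cite{LRR} with several throats are not themselves solutions: we realize
their area profiles with a nonconstant lapse.  In the long-lived limit the
differences between throat and anti-throat radii stay fixed as $M$ grows, so
the cavities become shallow relative to their radius.

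None of the wormholes is stable.  The mode count concerns exponential growth
of linear spherical perturbations.  It excludes neutral perturbations, such as
static rearrangements of the dust.  We have not studied nonspherical or
nonlinear perturbations, or the backreaction of a traveler.  When the
criterion $\mathcal D\ge0$ is not met, we prove only that there are at least
two growing modes.

\section{Discussion and conclusions}
\label{sec:conclusions}

Arbitrary throat multiplicity does not require a matter action designed for
each geometry.  The single theory \eqref{eq:action} supports every
asymptotically flat area profile after a constant shift, with positive dust
density and positive masses.  It contains an algebraic hierarchy with
arbitrarily placed throats, and a companion hierarchy with arbitrarily placed
light rings.  It also imposes a restriction that reconstruction does not,
namely the sharp ratio $\pi/2$ between an anti-throat and the larger adjacent
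throat.

Fixing the theory makes the dynamical question of Ref.~\cite{LRR} precise.  In
this model additional throats need not bring additional instabilities.  Any
amount of dust adds a growing mode to the single Ellis--Bronnikov one.  Under
the hypotheses of the two-mode theorem there are no others, however many
throats are present.  The fastest mode obeys the law \eqref{eq:rate}, and at
large mass it grows by an arbitrarily small fraction during one crossing.
The nonspherical spectrum, and the effect of pressure or of a slightly
nonextremal charge in the dust, remain open.

\appendix

\section{Reduction of the linearized equations}
\label{app:linear}

We use the gauge of Ref.~\cite{GGS} and add the dust.  Set $k=1$ and write
\begin{equation}
 ds^2=-e^{2\gamma}dt^2+e^{2\alpha}dy^2+e^{2\beta}d\Omega^2 .
\end{equation}
Let $\xi(t,y)$ be the displacement of the dust.  We work to first order about
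the static solution.  Maxwell's equations are
$Q_y=4\pi\rho_{\rm d}e^{\alpha+2\beta}$ and $Q_t=-Q_y\xi_t$, and they imply
conservation of the dust.  The scalar equation, the dust equation of motion,
and the $ty$ Einstein equation are
\begin{gather}
 (e^{\alpha-\gamma+2\beta}\varphi_t)_t
 =(e^{\gamma-\alpha+2\beta}\varphi_y)_y,\label{eq:A1}\\
 e^{2\alpha-2\gamma}\xi_{tt}+\gamma_y=Qe^{\alpha-2\beta},\label{eq:A2}\\
 \beta_{ty}+(\beta_y-\gamma_y)\beta_t-\beta_y\alpha_t
 =\varphi_t\varphi_y-e^{\alpha-2\beta}Q_t.\label{eq:A3}
\end{gather}
The trace of the Einstein equations over the $(t,y)$ plane is
\begin{multline}
 (e^{\alpha-\gamma+2\beta}\beta_t)_t-(e^{\gamma-\alpha+2\beta}\beta_y)_y\\
 =-e^{\alpha+\gamma}+Q^2e^{\alpha+\gamma-2\beta}+Q_ye^\gamma .
 \label{eq:A4}
\end{multline}

For a growing mode these equations are complete.  Let
$X_{\mu\nu}=\delta(G_{\mu\nu}-8\pi T_{\mu\nu})$, which is conserved once the
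matter equations hold.  Since $X^y{}_t=0$, the time component of the
conservation law gives $\sigma X^t{}_t=0$.  Equation~\eqref{eq:A4} then gives
$X^y{}_y=0$, and the radial component gives $\beta_yX^\theta{}_\theta=0$.
Because $\beta_y\ne0$ on a dense set, $X^\theta{}_\theta=0$.

On the background $e^\gamma=1/U$, $e^\beta=\R$, and $\alpha=\gamma+2\beta$.
With $T=\tan y$ and $h=\gamma_y=Q/U$,
\begin{equation}
 \beta_y=T-h,\qquad h_y=\mu+h^2,\qquad Q_y=\mu U .
 \label{eq:bg}
\end{equation}
Since $\varphi_y=1$, a regular shift of $y$ sets $\delta\varphi=0$.  A shift
of $t$ keeps the metric diagonal.  Equation~\eqref{eq:A1} then says that
$\delta\gamma-\delta\alpha+2\delta\beta$ depends only on $t$, and a
reparametrization of $t$ removes it.  No gauge freedom proportional to
$e^{\sigma t}$ remains.  Define
\begin{equation}
 \begin{gathered}
 C=\delta\beta,\qquad B=\delta\beta+\delta\gamma,\\
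 p=\delta Q/U=-\mu\xi,\qquad W=B_y-TB .
 \end{gathered}
\end{equation}
Then $\delta\gamma=B-C$ and $\delta\alpha=B+C$.

Equation~\eqref{eq:A3}, integrated in time, is the constraint
\begin{equation}
 \mathcal C\equiv C_y-hC-\beta_yB+p=0 .
 \label{eq:constraint}
\end{equation}
Equations~\eqref{eq:A2} and \eqref{eq:A4} linearize to
\begin{align}
 \R^4\xi_{tt}&=-(\partial_y-h)(B-C)+p,\\
 \R^4C_{tt}&=C_{yy}+p_y+hp-2(1+T^2)B\nonumber\\
 &\quad+(2h^2+\mu)(B-C).
\end{align}
Substitute $C_y+p=hC+\beta_yB$ and use Eq.~\eqref{eq:bg}.  All terms in $C$
and $p$ cancel on the right, leaving
\begin{equation}
 \R^4\xi_{tt}=-W,\qquad \R^4C_{tt}=\beta_yW-B .
 \label{eq:reduced}
\end{equation}
The full system is therefore equivalent to Eqs.~\eqref{eq:constraint} and
\eqref{eq:reduced}.

For any $B\propto e^{\sigma t}$, Eq.~\eqref{eq:reduced} determines $\xi$ and
$C$ algebraically, and both vanish if $B$ does.  Insert them into
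$\mathcal C$ and use $\beta_{yy}=1+T^2-\mu-h^2$.  This gives
\begin{align}
 \R^4\mathcal C_{tt}
 &=(\partial_y-h-4\beta_y)(\beta_yW-B)\nonumber\\
 &\quad+\mu W-\beta_y\R^4B_{tt}\nonumber\\
 &=\beta_y\left[W_y+(T-4\beta_y)W+3B-\R^4B_{tt}\right].
\end{align}
So the constraint holds if and only if the last bracket vanishes.  With
$Z=B\cos y$ we have $W=Z_y/\cos y$, and the condition becomes
\begin{equation}
 \R^4Z_{tt}=Z_{yy}+(2T-4\beta_y)Z_y+3Z .
\end{equation}
Since $\partial_x=\cos^2\!y\,\partial_y$, this is Eq.~\eqref{eq:master} with
$k=1$.  An exponentially decaying $Z$ gives smooth, exponentially decaying
perturbations of all the fields.

As a check, $Z/U$ obeys a wave equation in the tortoise coordinate
$\int U^2dx$, with potential $\R^{-4}(\mu+4h^2-2Th-3)$.  For $\mu=0$ this
agrees with the upper left entry of the potential matrix in Eq.~(36) of
Ref.~\cite{GGS}, evaluated on their critical branch.

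\section{Relation to the closest earlier models}
\label{app:comparison}

Table~\ref{tab:comparison} lists the geometry, the source, and the type of
result in the works nearest to this one.

\begin{table*}[t]
\small
\caption{Earlier multi-throat and charged wormholes, and the present family.}
\label{tab:comparison}
\begin{tabular}{@{}
>{\raggedright\arraybackslash}p{0.19\textwidth}
>{\raggedright\arraybackslash}p{0.24\textwidth}
>{\raggedright\arraybackslash}p{0.23\textwidth}
>{\raggedright\arraybackslash}p{0.28\textwidth}@{}}
\toprule
\textbf{Reference}&\textbf{Geometry}&\textbf{Source}&\textbf{Main results}\\
\midrule
Lobo \emph{et al.} \cite{LRR}
&Any number of throats; ultrastatic, symmetric, massless
&Action reconstructed for each metric
&Energy and optical identities; perturbations left open\\
\midrule
Crispim \emph{et al.} \cite{Crispim}; Cunha \emph{et al.} \cite{Cunha}
&Ultrastatic, several throats
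&Reconstructed scalars and nonlinear electrodynamics
&Field sources and energy conditions\\
\midrule
Pradhan \emph{et al.} \cite{Pradhan}; Cataldo \cite{Cataldo}
&Two throats with mass; general embedding profiles
&Stress tensor read off the metric
&Lensing and transmission; criteria for energy conditions\\
\midrule
Charalampidis \emph{et al.} \cite{Charalampidis}; Hauser \emph{et al.}
\cite{Hauser}
&Single and double throats, numerical
&Fixed actions
&Backreacted solutions; instability in the chiral model\\
\midrule
Gonz\'alez \emph{et al.} \cite{GGS}; Bl\'azquez-Salcedo \emph{et al.}
\cite{Blazquez}
&One throat, exact
&Action \eqref{eq:action} without dust
&One growing mode proved on two branches; numerical rates\\
\midrule
This work
&Any number of throats at any positions; exact, positive masses
&Fixed action \eqref{eq:action}
&Classification; exactly two growing modes and exact leading rate at large
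mass\\
\bottomrule
\end{tabular}
\end{table*}

\end{document}
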